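# Training-free emulation of cosmic-ray antideuteron fluxes from dark matter with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks predict the antideuteron flux from dark matter annihilation to about one percent for typical inputs, but do not bound the error of an individual prediction. We construct an emulator whose error is proven. Writing convection and adiabatic cooling as the antisymmetric part of a phase-space diffusion tensor, we obtain a series about one reference model that converges for every diffusion coefficient, positive Alfvén speed and wind speed. Its error at order $n$ is at most $M(e^B+1)\tanh^{n+1}(B/2)$, where $B$ is an explicit distance between propagation models and $M$ follows from the reference model. This bound can be attained. The emulator is exact in the source spectrum and halo profile, and extends to variable halo height. Models without reacceleration are covered on an energy grid. For a benchmark source strength, the GAPS and AMS-02 sensitivity factors are guaranteed to better than $10^{-3}$ around the published best fits. All results are analytic, and no implementation is reported.

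## 1 Introduction

Low-energy antideuterons are a clean probe of dark matter (DM) annihilation, because kinematics suppresses their astrophysical production [1]. Interpreting the searches by AMS-02 and GAPS requires the flux for many DM models, each marginalized over the parameters of Galactic propagation. Solving the transport equation anew at every point is too slow.

Heisig et al. [2], building on Refs. [3,4], met this need with DarkRayNet, a recurrent network trained on GALPROP solutions. In most energy bins, 68% of its test spectra have errors corresponding to $\mathcal O(10^{-2})$ in the flux. The halo height, the DM profile and the tables of source spectra are fixed during training. More recently, Zhang et al. [5] emulated the energy-transfer matrix of GALPROP with a network, also at the percent level. Cirelli, Di Mauro and Kar [6] tabulated semi-analytic fluxes for benchmark models with a thin disk and no tertiaries. The source spectra also continue to change: Stefanuto et al. [7] find that an updated tuning removes the sensitivity to masses below about 10 GeV. To our knowledge, no existing emulator of these fluxes has a proven error bound.

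Our first result is an emulator that needs no training and has such a bound. It converges geometrically on the whole parameter space of reacceleration models. The reason is that the Alfvén speed and the wind speed combine into one point of the hyperbolic plane, and the transport operator stays dissipative along complexified geodesics of that plane. Our second result covers the limit without reacceleration, where this geometry degenerates.

Several ingredients are known. The flux form of the adiabatic term goes back to Gleeson and Webb [8], and convection has been written as an antisymmetric conductivity in Ref. [9]. The positivity argument and the conformal acceleration come from the theory of composites, notably the Eyre–Milton series [10,11]. Fractional linear transformations were applied to the Hall effect in Ref. [12], and general dissipative systems are treated in Ref. [13]. Polynomial approximation of parametric elliptic problems is developed in Ref. [14]. What we add is the explicit positivity domain for cosmic-ray transport, a path through it that needs only a finite table, and the resulting guarantees.

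Section 2 defines the transport problem and Sec. 3 presents the emulator. Section 4 evaluates its accuracy for GAPS and AMS-02, and Sec. 5 concludes. The proofs are in Appendices A–D.

## 2 Cosmic-ray antideuterons

### 2.1 Production

Let $p$, $T$, $E$ and $m_d$ be the momentum, kinetic energy, total energy and mass of the antideuteron, all in GeV, and let $\beta=p/E$. We write the number density per unit momentum as $p^2f$. The source of $f$ is

$$
q(\mathbf x,p)=\Gamma\left(\frac{\rho(\mathbf x)}{\rho_\odot}\right)^2\frac1{p^2}\frac{dN}{dp},
\qquad
\Gamma=\frac{\rho_\odot^2\langle\sigma v\rangle}{2m_{\rm DM}^2}. \tag{2.1}
$$

The spectrum $dN/dp$ carries the dependence on the annihilation channels, the coalescence momentum and the $\Lambda_b$ rate. We take it from Monte Carlo tables, as Ref. [2] does. Transport is linear in $q$, so these parameters need not be emulated.

### 2.2 Propagation

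With $f'=p\,\partial_pf$, the transport equation of Refs. [2,4] is

$$
-D\nabla^2f-\frac1{p^2}\partial_p\!\left(p^2D_{pp}\partial_pf\right)
+V\left[v\,\partial_zf-\tfrac13(\partial_zv)f'\right]+Kf=q. \tag{2.2}
$$

Here $V$ is the wind speed, $v=\operatorname{sign}z$, and

$$
D_{pp}=\frac{s^2p^2}{D},\qquad s^2=\frac{4v_A^2}{3\delta(4-\delta^2)(4-\delta)}. \tag{2.3}
$$

The operator $K$ contains inelastic losses, ionization and Coulomb losses, and tertiaries, for an arbitrary bounded gas density. We work on the cylinder $r<20$ kpc, $|z|<L$, with $p_-<p<p_+$ and $f=0$ on the boundary. The coefficient $D(p)$ is bounded above and below by positive constants. The INJ.BRK model of Ref. [2] has $s>0$, and its DIFF.BRK model has $s=0$.

The wind term is a divergence:

$$
v\,\partial_zf-\tfrac13(\partial_zv)f'=-\tfrac13\partial_z(vf')+\frac1{3p^2}\partial_p(p^3v\,\partial_zf).
$$

Put $u=V/3$, $d\tau=p^2dp\,d^3x$ and $\langle g,f\rangle=\int\bar gf\,d\tau$. For $s>0$, Eq. (2.2) means that $f\in H_0^1$ satisfies $\mathcal A(f,g)=\langle g,q\rangle$ for all $g\in H^1_0$. The form is $\mathcal A=\mathcal B+\mathcal K$, with $\mathcal K(f,g)=\langle g,Kf\rangle$ and

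$$
\mathcal B(f,g)=\int d\tau\left[D\nabla\bar g\cdot\nabla f+\frac{s^2}{D}\bar g'f'+uv\,(\partial_z\bar g\,f'-\bar g'\partial_zf)\right]. \tag{2.4}
$$

The wind thus acts like a Hall conductivity in the $(z,\ln p)$ plane.

Our hypothesis on the gas is that $\mathcal K$ is bounded and

$$
\operatorname{Re}\mathcal K(f,f)\ge0. \tag{H}
$$

Appendix C verifies (H) for standard cross sections on $0.62\le p\le100$ GeV.

### 2.3 Observed flux

In the force-field approximation, a particle observed with kinetic energy $T_\oplus$ and momentum $p_\oplus$ had $T=T_\oplus+e\phi$ outside the heliosphere. The flux per kinetic energy per nucleon, averaged over a window of width $\Delta T$, is

$$
\Phi=\langle\ell,f\rangle=\frac{c}{2\pi\Delta T}\int_{\rm window}dT_\oplus\;p_\oplus^2\,f_\odot(p). \tag{2.5}
$$

We take $f_\odot$ to be the midplane average over $|r-r_\odot|\le0.5$ kpc, which is one radial cell of the grid in Ref. [3]. The theorems below hold for any continuous linear functionals $\ell$ and $q$.

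## 3 Analytic emulation of the antideuteron flux

### 3.1 Reference table

Fix a reference model $(D_*,s_*,u_*)$ with $s_*>0$. Write

$$
\ln(D/D_*)=\sum_k y_k\varphi_k(p),\qquad \varphi_1=1,
$$

and append $\ln(s/s_*)$ and $u-u_*$ to the vector $\mathbf y$. Below its high-rigidity break, INJ.BRK needs only $\varphi_2=\ln(p/4\,{\rm GeV})$. It then has four parameters.

Expand $\mathcal A=\sum_{\mathbf j}\mathbf y^{\mathbf j}\mathcal A_{\mathbf j}$ and $f=\sum_{\mathbf j}\mathbf y^{\mathbf j}f_{\mathbf j}$ in multi-indices. Then

$$
\mathcal A_{\mathbf 0}(f_{\mathbf j},g)=\delta_{\mathbf j\mathbf 0}\langle g,q\rangle-\sum_{\mathbf 0\ne\mathbf i\le\mathbf j}\mathcal A_{\mathbf i}(f_{\mathbf j-\mathbf i},g). \tag{3.1}
$$

The table consists of the numbers $\Phi_{\mathbf j}=\langle\ell,f_{\mathbf j}\rangle$ with $|\mathbf j|\le n$. Every step inverts the same operator, so one matrix factorization suffices. Running the transposed recursion from $\ell$ gives the table for all spectra and halo profiles at once.

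The usual primal–adjoint identity halves the order needed. Let $g$ solve $\mathcal A(\cdot,g)=\langle\ell,\cdot\rangle$, and let $f^m,g^m$ be the Taylor polynomials of order $m$. Then

$$
\Phi=\langle\ell,f^m\rangle+\langle g^m,q\rangle-\mathcal A(f^m,g^m)+\mathcal A(f-f^m,g-g^m).
$$

The last term is $\mathcal O(|\mathbf y|^{2m+2})$. Fields of order $m$ therefore determine the table through $n=2m+1$.

### 3.2 The series and its accuracy

For a target model $(D,s,u)$ with $s>0$, define

$$
\cosh d=1+\frac{(s-s_*)^2+(u-u_*)^2}{2ss_*},\qquad
\mu(p)=\ln\frac{D/s}{D_*/s_*}, \tag{3.2}
$$

$$
B=d+\sup_p|\mu|,\qquad \kappa=\tanh(B/2). \tag{3.3}
$$

The number $d$ is the hyperbolic distance between $u+is$ and $u_*+is_*$. We join the reference ($t=0$) to the target ($t=1$) by the path

$$
\begin{aligned}
\frac{(1,\,u(t))}{s(t)}&=\frac{\sinh((1-t)d)}{\sinh d}\,\frac{(1,\,u_*)}{s_*}+\frac{\sinh(td)}{\sinh d}\,\frac{(1,\,u)}{s},\\
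D(t)&=D_*\,\frac{s(t)}{s_*}\,e^{t\mu}.
\end{aligned} \tag{3.4}
$$

For $d=0$, the functions $s(t)$ and $u(t)$ are constant. The path stays within the family of Sec. 3.1.

Substitute $t=(2/B)\operatorname{artanh}w$, so that the target lies at $w=\kappa$. Expand the flux along the path as $\sum_kC_kw^k$. The emulator is

$$
\Phi^{(n)}=\sum_{k=0}^nC_k\kappa^k=\sum_{|\mathbf j|\le n}m_{\mathbf j}\,\Phi_{\mathbf j}. \tag{3.5}
$$

The weight $m_{\mathbf j}$ is the degree-$n$ Taylor polynomial of $\mathbf y(w)^{\mathbf j}$, evaluated at $w=\kappa$. Each weight costs one product of truncated power series and is independent of the DM model.

Let $G_0(\chi_1,\chi_2)$ be the response measured by $\chi_1$ to a source $\chi_2$ in the reference model. Set

$$
M^2=\operatorname{Re}G_0(\ell,\ell)\;\operatorname{Re}G_0(q,q).
$$

**Theorem 1.** *Assume (H). For every $D(p)$, every $s>0$, every real $V$ and every $n\ge0$,*

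$$
|\Phi-\Phi^{(n)}|\le\varepsilon_nM,\qquad \varepsilon_n=(e^B+1)\,\kappa^{n+1}. \tag{3.6}
$$

*The same holds for any conforming Galerkin discretization. For each $B$ and $n$ there is a case of equality.*

Since $\kappa<1$ for every target, there is no domain outside which the series fails. Each prediction comes with the relative error bar $\varepsilon_nM/|\Phi^{(n)}|$. If $D$ lies outside the tabulated family, the $C_k$ follow from recursion (3.1) in the single variable $w$.

Appendix A also proves two extensions.

**Halo height.** Suppose the gas vanishes for $|z|>z_g$, and put $\lambda=(L-z_g)/(L_*-z_g)$. Add $\ln\lambda$ to the table parameters and pull the source back to the reference cylinder. Theorem 1 then holds with $B$ replaced by $B+|\ln\lambda|$.

**Weaker hypothesis.** Suppose only that $\operatorname{Re}\mathcal K(f,f)\ge-\epsilon\operatorname{Re}\mathcal B_*(f,f)$ with $\epsilon<1$, where $\mathcal B_*$ is the reference form. If $\tilde\kappa=\kappa(1+\epsilon)/(1-\epsilon)<1$, the error is at most $2M\tilde\kappa^{n+1}/(1-\tilde\kappa)$.

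### 3.3 Models without reacceleration

For $s=0$ we take $f$ constant on momentum bins of width at least $h$ in $\ln p$, and treat the losses by upwind differences (Appendix B). Space remains continuous. In this subsection $B=\sup_p|\ln(D/D_*)|$.

At each of the $N+1$ Chebyshev points of $0\le V\le V_m$, we apply Eq. (3.5) along $D(t)=D_*^{1-t}D^t$. We then interpolate in $V$ and call the result $\Phi^{(n,N)}$. Define

$$
\mathcal P(f)=\int D_*|\nabla f|^2d\tau,\qquad
\|\chi\|^2=\sup_f\frac{|\langle\chi,f\rangle|^2}{\mathcal P(f)},\qquad
\bar M=\|\ell\|\,\|q\|,
$$

$$
\Lambda(\xi)=\frac{V_mL}{\min D_*}\left[\frac{\cosh\xi-1}{2}\coth\frac{3h}2+\frac{\sinh\xi}{\pi}\right].
$$

**Theorem 2.** *Assume (H), and choose $\xi>0$ with $\Lambda(\xi)<e^{-B}$, which is always possible. For $N\ge1$ and all $V\in[0,V_m]$,*

$$
\frac{|\Phi-\Phi^{(n,N)}|}{\bar M}\le
\frac{4e^{-N\xi}}{(e^\xi-1)(e^{-B}-\Lambda)}+\left[1+\frac2\pi\ln(N+1)\right]\varepsilon_n. \tag{3.7}
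$$

The position and width of the break in DIFF.BRK enter $\ln D$ nonlinearly. To keep the table five-dimensional, one can instead follow a straight line in the five parameters of $D$. If $D(t)$ is holomorphic with positive real part for $|t|<R$, where $R>1$, the same proof gives Eq. (3.7) with $\varepsilon_n=2R^{-n}/(R-1)$. This variant is local and may need several reference models.

### 3.4 Marginalized spectra and sensitivity factor

Reference [2] averages the flux over posterior samples, with nonnegative weights $W_i$ that sum to one. The error of that average is at most the same weighted average of the bounds above. At fixed modulation potential, Eq. (3.5) gives the marginalized flux as a single scalar product:

$$
\langle\Phi^{(n)}\rangle=\sum_{\mathbf j}\Big(\sum_iW_i\,m_{\mathbf j,i}\Big)\Phi_{\mathbf j}.
$$

The sensitivity factor is this flux divided by the experimental flux sensitivity.

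## 4 Accuracy of the projected sensitivities

We take $L=4$ kpc, $r_\odot=8.5$ kpc, and an NFW halo with scale radius 20 kpc and $\rho_\odot=0.43$ GeV cm$^{-3}$ [4]. We use the range $0.62\le p\le100$ GeV and omit the break in $D$ above 200 GV.

The windows are those of Ref. [2]: 0.05–0.25 GeV/n for GAPS, and 0.2–0.8 and 2.2–4.2 GeV/n for AMS-02. The sensitivities are $2\times10^{-6}$ and $4.5\times10^{-7}$ m$^{-2}$ s$^{-1}$ sr$^{-1}$ (GeV/n)$^{-1}$, respectively [15].

We measure the source strength by

$$
X=\frac{\langle\sigma v\rangle}{3\times10^{-26}\,{\rm cm^3s^{-1}}}\left(\frac{10\,{\rm GeV}}{m_{\rm DM}}\right)^2\frac{S}{10^{-4}\,{\rm GeV^{-1}}},\qquad S=\sup_T\frac{dN}{dT}.
$$

For scale, a 50 GeV particle annihilating into $b\bar b$ yields about $2\times10^{-4}$ antideuterons in total [16]. Appendix D shows that, for every spectral shape and in all three windows,

$$
M\le\bar M\le0.22\,X\ \ {\rm m^{-2}s^{-1}sr^{-1}(GeV/n)^{-1}}. \tag{4.1}
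$$

The error of either sensitivity factor in Theorem 1 is therefore at most $4.9\times10^5X\varepsilon_n$.

**INJ.BRK.** The reference is the best fit of Ref. [4]:

$$
D_0=4.10\times10^{28}\,{\rm cm^2/s},\quad \delta=0.372,\quad v_A=20.4\,{\rm km/s},\quad V=0.64\,{\rm km/s}.
$$

This gives $s_*=10.32$ km/s. We consider two boxes around it.

- The narrow box varies $D_0$, $\delta$ and $v_A$ by their larger quoted $1\sigma$ errors, namely $0.11\times10^{28}$ cm$^2$/s, $0.008$ and $1.1$ km/s. It allows $0\le V\le1.3$ km/s.
- The wide box triples these errors and allows $0\le V\le3$ km/s.

In the narrow box, $|\ln(D/D_*)|\le0.054$, $|\ln(s/s_*)|\le0.065$ and $d\le0.069$. In the wide box the three bounds are $0.162$, $0.203$ and $0.220$. Their sum bounds $B$, which gives the following guarantees.

| Box | $B\le$ | $n$ | Table entries | Fields per source or window | $\varepsilon_n\le$ | Error of sensitivity factor $\le$ |
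|---|---|---|---|---|---|---|
| narrow | 0.19 | 7 | 330 | 35 | $1.5\times10^{-8}$ | $7.1\times10^{-3}X$ |
| narrow | 0.19 | 9 | 715 | 70 | $1.3\times10^{-10}$ | $6.3\times10^{-5}X$ |
| wide | 0.59 | 15 | 3876 | 330 | $5.9\times10^{-9}$ | $2.9\times10^{-3}X$ |
| wide | 0.59 | 17 | 5985 | 495 | $4.9\times10^{-10}$ | $2.4\times10^{-4}X$ |

**DIFF.BRK.** The best fit of Ref. [4] has $\min D_*\ge2.8\times10^{28}$ cm$^2$/s on our range. That work uses a kinetic-energy grid of ratio 1.3, so $h\ge0.13$.

Allow $0\le V\le5$ km/s and any $D(p)$ within a factor $e^{0.4}$ of the best fit. For $\xi=1.2$ we have $\Lambda\le0.57$. With $N=20$ and $n=13$, Eq. (3.7) gives at most $1.7\times10^{-9}\bar M$. The sensitivity factor is then correct to $9\times10^{-4}X$.

Consider any DM model with $X\le1$ and a sensitivity factor of at least one. Its relative error is below $2.4\times10^{-4}$ throughout the wide INJ.BRK box at $n=17$, and below $9\times10^{-4}$ in the DIFF.BRK region. These are worst cases, whereas the $\mathcal O(10^{-2})$ of Ref. [2] describes 68% of a test sample. Raising the orders reduces the bounds without limit.

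## 5 Conclusions

We have replaced the trained emulation of DM antideuteron fluxes by a series with a sharp error bound. With reacceleration, it converges for all propagation parameters from a single reference operator. It allows realistic gas, tertiaries, any source spectrum, any halo profile and a variable halo height. New coalescence models can be used without rebuilding the adjoint table.

The bounds control the emulation error in exact arithmetic. Like the accuracy quoted for the networks, they exclude discretization errors and the uncertainties of the source spectra and of the transport model. They apply to Eq. (2.2) and the discretizations described here; we have not checked them for the particular stencil of GALPROP.

Without reacceleration the result needs an energy grid, and the tables are larger. Secondary antideuterons are covered only for a prescribed source. We have not timed the method or recomputed the DM mass windows of Ref. [2].

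## Appendix A: Proof of Theorem 1

**Lemma 1.** *Let $\mathcal B_w$ be bounded forms, holomorphic for $|w|<1$, with $\operatorname{Re}\mathcal B_w(f,f)\ge0$ and $\mathcal B_0$ coercive. Assume (H). Then the response $G_w(\ell,q)=\sum_kC_kw^k$ of $\mathcal B_w+\mathcal K$ is holomorphic in the disc, and $|C_k|\le2M$ for $k\ge1$.*

*Proof.* This is Carathéodory's coefficient inequality, applied to forms. The function $\operatorname{Re}\mathcal B_w(f,f)$ is nonnegative and harmonic in $w$. Harnack's inequality gives

$$
\operatorname{Re}\mathcal B_w(f,f)\ge\frac{1-|w|}{1+|w|}\operatorname{Re}\mathcal B_0(f,f). \tag{A.1}
$$

By Lax–Milgram the problem is uniquely solvable, and its solution is holomorphic in $w$. If $f$ is the solution with source $\chi$, then

$$
\operatorname{Re}G_w(\chi,\chi)=\operatorname{Re}(\mathcal B_w+\mathcal K)(f,f)\ge0.
$$

Hence $H_w(\ell,q)=\frac12\big[G_w(\ell,q)+\overline{G_w(q,\ell)}\big]$ is a nonnegative Hermitian form. For $k\ge1$ and $\varrho<1$,

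$$
C_k\varrho^k=\frac1\pi\int_0^{2\pi}H_{\varrho e^{i\theta}}(\ell,q)\,e^{-ik\theta}d\theta,
$$

because the conjugated term contains no positive frequencies. Apply Cauchy–Schwarz first to $H_w$ and then to the integral. The mean of $H_w$ on the circle is $H_0$, so

$$
|C_k|\varrho^k\le2\sqrt{H_0(\ell,\ell)H_0(q,q)}=2M.
$$

Let $\varrho\to1$. ∎

**Lemma 2.** *The path (3.4) is holomorphic in the strip $|\operatorname{Im}t|<\pi/(2B)$, and there $\operatorname{Re}\mathcal B(f,f)\ge0$.*

*Proof.* Write $D_t=D(t)$, $s_t=s(t)$, $u_t=u(t)$, $F_t=s_t^2/D_t$ and $b=\operatorname{Im}t$. For $g=f$, the bracket multiplying $uv$ in Eq. (2.4) is imaginary. The real part of the integrand is therefore at least

$$
\operatorname{Re}D_t\,|\nabla f|^2+\operatorname{Re}F_t\,|f'|^2-2|\operatorname{Im}u_t|\,|\partial_zf|\,|f'|.
$$

It suffices to prove $\operatorname{Re}D_t>0$ and $\operatorname{Re}D_t\operatorname{Re}F_t\ge(\operatorname{Im}u_t)^2$.

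Assume $d>0$. Associate to $(s,u)$ the vector $P=(P_1,P_2,P_3)=(1,u,s^2+u^2)/s$, and use the bilinear product

$$
[P,\tilde P]=\tfrac12(P_1\tilde P_3+P_3\tilde P_1)-P_2\tilde P_2=\frac{s^2+\tilde s^2+(u-\tilde u)^2}{2s\tilde s}. \tag{A.2}
$$

Then $[P_*,P_*]=[P,P]=1$ and $[P_*,P]=\cosh d$. The vector $Q=(P-P_*\cosh d)/\sinh d$ obeys $[Q,Q]=-1$ and $[P_*,Q]=0$. Consequently $P(t)=P_*\cosh td+Q\sinh td$ satisfies

$$
[P(t),P(\tilde t)]=\cosh\big((t-\tilde t)d\big) \tag{A.3}
$$

for all complex $t,\tilde t$. Its first two components are those in Eq. (3.4).

For real $t$, Eq. (A.3) gives $P_1P_3=1+P_2^2$. So $P_1(t)$ never vanishes and stays positive, which forces $P_1(t)=c_+e^{td}+c_-e^{-td}$ with $c_\pm\ge0$. In the strip, $s_t=1/P_1(t)$ is therefore holomorphic, and its argument $\vartheta$ obeys $|\vartheta|\le|b|d$. Also $P_3=(1+P_2^2)/P_1=(s_t^2+u_t^2)/s_t$, so Eq. (A.2) applies along the path. Setting $\tilde t=\bar t$ in Eq. (A.3) gives

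$$
(\operatorname{Re}s_t)^2-(\operatorname{Im}u_t)^2=|s_t|^2\cos^2(bd). \tag{A.4}
$$

For $d=0$, this identity and the bound on $\vartheta$ are trivial.

The arguments of $D_t$ and $F_t$ are $\vartheta\pm b\mu$, and these are smaller than $\pi/2$ in modulus. Since $|D_tF_t|=|s_t|^2$,

$$
\operatorname{Re}D_t\operatorname{Re}F_t=(\operatorname{Re}s_t)^2-|s_t|^2\sin^2(b\mu).
$$

Combining this with Eq. (A.4),

$$
\operatorname{Re}D_t\operatorname{Re}F_t-(\operatorname{Im}u_t)^2=|s_t|^2\cos\big(b(d+\mu)\big)\cos\big(b(d-\mu)\big)>0.\qquad∎
$$

*Proof of Theorem 1.* The map $t=(2/B)\operatorname{artanh}w$ takes the unit disc onto the strip. The two lemmas give

$$
|\Phi-\Phi^{(n)}|\le2M\sum_{k>n}\kappa^k=M(e^B+1)\kappa^{n+1}.
$$

Every step remains valid on a closed subspace of $H_0^1$, which covers Galerkin discretizations.

For equality, take $K=0$, $u=u_*=0$, $D=e^{-B}D_*$, $s=e^{-B}s_*$ and $\ell=q$. Along the path the operator is $e^{-tB}$ times the reference operator. Thus $G_w=G_0(1+w)/(1-w)$, and $C_k=2M$ for all $k\ge1$. ∎

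*Halo height.* Map the region $|z|>z_g$ linearly onto the reference region. In Eq. (2.4), the vertical coefficient becomes $D/\lambda$, the momentum coefficient $\lambda s^2/D$, and the horizontal coefficient $\lambda D$. The wind term is unchanged. Use $\lambda^t$ along the path, and hold the transformed source fixed.

The vertical and momentum terms then obey Lemma 2 with $\mu$ replaced by $\mu-\ln\lambda$. The horizontal coefficient has argument at most $|b|(d+|\mu+\ln\lambda|)$ in modulus. Both conditions hold in the strip defined by $B+|\ln\lambda|$.

*Weaker hypothesis.* By Eq. (A.1), the full form is coercive for $|w|<(1-\epsilon)/(1+\epsilon)$. Apply the argument of Lemma 1 on that disc.

## Appendix B: Proof of Theorem 2

Let $p_{j\pm1/2}$ be the bin edges, and put $\Pi_{j\pm1/2}=p_{j\pm1/2}^3/3$ and $\omega_j=\Pi_{j+1/2}-\Pi_{j-1/2}$. Set $f_j=0$ above the last bin. The wind contributes $V\mathcal W$ to the form, where

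$$
\mathcal W(f,g)=\sum_j\omega_j\int v\,\bar g_j\,\partial_zf_j\,d^3x+2\sum_j\Pi_{j+1/2}\int_{z=0}\bar g_j(f_j-f_{j+1})\,d^2x.
$$

For $g=f$, the real part of the first sum is $-\sum_j\omega_j\int_{z=0}|f_j|^2$. Call its imaginary part $Y$. Then $\mathcal W(f,f)=Z-Z'+iY$, with

$$
Z=\sum_j(\Pi_{j+1/2}+\Pi_{j-1/2})\int_{z=0}|f_j|^2,\qquad
Z'=2\sum_j\Pi_{j+1/2}\int_{z=0}\bar f_jf_{j+1}.
$$

The inequality $2|ab|\le|a|^2+|b|^2$ gives $|Z'|\le Z$. Hence

$$
\operatorname{Re}[V\mathcal W(f,f)]\ge-(|V|-\operatorname{Re}V)Z-|\operatorname{Im}V|\,|Y|. \tag{B.1}
$$

On $[-L,L]$ with vanishing boundary values,

$$
|f(0)|^2\le\frac L2\int|\partial_zf|^2dz,\qquad \int|f|^2dz\le\frac{4L^2}{\pi^2}\int|\partial_zf|^2dz. \tag{B.2}
$$

Moreover $\Pi_{j+1/2}+\Pi_{j-1/2}\le\omega_j\coth(3h/2)$. It follows that

$$
Z\le\frac{L\coth(3h/2)}{2\min D_*}\,\mathcal P(f),\qquad |Y|\le\frac{2L}{\pi\min D_*}\,\mathcal P(f).
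$$

The ellipse with foci $0$ and $V_m$ and parameter $e^\xi$ is $V=V_m\cosh^2[(\xi+i\theta)/2]$. On and inside it,

$$
|V|-\operatorname{Re}V\le V_m(\cosh\xi-1),\qquad |\operatorname{Im}V|\le\tfrac12V_m\sinh\xi.
$$

For the real target $D$ we therefore have $\operatorname{Re}\mathcal A(f,f)\ge(e^{-B}-\Lambda)\mathcal P(f)$. The flux is holomorphic in $V$ inside the ellipse and bounded by $\bar M/(e^{-B}-\Lambda)$.

A function holomorphic and bounded by $C$ in this ellipse has Chebyshev interpolation error at most $4Ce^{-N\xi}/(e^\xi-1)$ [17, Thm. 8.2]. This gives the first term of Eq. (3.7).

At each node $V\ge0$, so the right side of Eq. (B.1) vanishes. Also $\operatorname{Re}D(t)>0$ in the strip $|\operatorname{Im}t|<\pi/(2B)$. Lemma 1 bounds the error at each node by $\varepsilon_nM$.

To compare $M$ with $\bar M$, let $f$ be the reference solution with source $\chi$. Since $\operatorname{Re}\mathcal A(f,f)\ge\mathcal P(f)$,

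$$
\operatorname{Re}G_0(\chi,\chi)\le\|\chi\|\sqrt{\mathcal P(f)}\le\|\chi\|\sqrt{\operatorname{Re}G_0(\chi,\chi)}.
$$

Thus $M\le\bar M$, and the same argument applies for $s>0$. Interpolation amplifies the nodal errors by at most $1+(2/\pi)\ln(N+1)$ [17, Thm. 15.2]. This gives the second term. ∎

## Appendix C: Interactions with the gas

We check (H) at each position for hydrogen of density $n_H$. All rates below are divided by $n_Hc$ and so expressed as cross sections. The range is $0.1\le T\le98.2$ GeV.

**Inelastic losses.** These contribute $\beta\sigma\,|f|^2$. As in Ref. [18], we take twice the antiproton cross section at the same energy per nucleon. With the fit of Ref. [19] and $x=T/(2\,{\rm GeV})$,

$$
\sigma=49.4\,(1+0.584x^{-0.115}+0.856x^{-0.566})\ {\rm mb}.
$$

This gives $\beta\sigma\ge90$ mb for $p\le1$ GeV and $\beta\sigma\ge70$ mb on the rest of the range.

**Continuous losses.** Ionization and Coulomb losses have $|\dot p|=n_Hc\,\zeta\mathcal L/\beta^2$, with $\zeta=0.51$ mb GeV. The logarithm obeys $\mathcal L\le50$ and $p\,d\mathcal L/dp\le2$ [6]. Integration by parts gives

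$$
\operatorname{Re}\int\bar f\,\big[-\partial_p(p^2|\dot p|f)\big]dp=-\frac12\int\partial_p(p^2|\dot p|)\,|f|^2dp.
$$

Upwind differences give at least the same value. The negative contribution is at most $(\zeta/p)(\mathcal L+\beta^{-2})$. This is below 50 mb for $p\le1$ GeV and below 28 mb for $p\ge1$ GeV.

**Tertiaries.** We take a non-annihilating cross section $\sigma_{\rm na}\le4$ mb [20] and a flat distribution of final kinetic energies. Acting on $f\sqrt{pE}$ in $L^2(dT)$, the gain term has the kernel

$$
\frac{\sigma_{\rm na}\beta_1}{T_1}\sqrt{\frac{p_1E_1}{pE}},\qquad T<T_1.
$$

Its squared Hilbert–Schmidt norm is at most

$$
(4\,{\rm mb})^2\int\frac{dT}{pE}\int\Big(1+\frac{2m_d}{T_1}\Big)dT_1\le(4\,{\rm mb})^2\,\frac{\pi}{2m_d}\times124\ {\rm GeV}.
$$

The kernel is triangular, so its Hermitian part has half this squared norm. The gain is therefore at most 29 mb.

Since $90>50+29$ and $70>28+29$, hypothesis (H) holds. For helium, the nuclear terms scale by about $4^{2/3}$ and the electronic term by 2, so the inequality persists.

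## Appendix D: Bound on the error scale

Both best fits satisfy $D_*/\beta\ge\hat D=2\times10^{28}$ cm$^2$/s on our range. Since $dp=dT/\beta$,

$$
\mathcal P(f)\ge\hat D\int p^2dT\int|\nabla f|^2d^3x.
$$

The annulus in Eq. (2.5) has area $A=53.4$ kpc$^2$. The first inequality in Eq. (B.2), Cauchy–Schwarz and $p_\oplus\le p$ give

$$
\|\ell\|^2\le\left(\frac c{2\pi}\right)^2\frac{L}{2A\hat D}\,\frac{p_{\oplus,\max}^2}{\Delta T}.
$$

For the source we use Hardy's inequality, $\int|f|^2|\mathbf x|^{-2}d^3x\le4\int|\nabla f|^2d^3x$. It yields

$$
\|q\|^2\le\frac{4\Gamma^2S^2}{\hat D}\int\frac{dT}{p^2}\int|\mathbf x|^2\left(\frac\rho{\rho_\odot}\right)^4d^3x.
$$

The energy integral is at most

$$
\frac1{2m_d}\ln\Big(1+\frac{2m_d}{0.1\,{\rm GeV}}\Big)\le0.974\ {\rm GeV}^{-1}.
$$

For an NFW halo of scale radius $r_s$, the spatial integral is at most

$$
\frac{4\pi}7\,r_sr_\odot^4(1+r_\odot/r_s)^8\le3.19\times10^6\ {\rm kpc}^5.
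$$

Multiplying the two norms,

$$
\bar M\le\frac{c\,\Gamma S}{2\pi\hat D}\,(692\ {\rm kpc}^2)\,\eta,\qquad
\eta^2=0.974\ {\rm GeV}^{-1}\,\frac{p_{\oplus,\max}^2}{\Delta T}.
$$

The factor multiplying $\eta$ is $0.0436\,X$ m$^{-2}$ s$^{-1}$ sr$^{-1}$ (GeV/n)$^{-1}$. The three windows have $\eta\le2.28$, $2.64$ and $4.99$, which proves Eq. (4.1). Restricting to functions that are constant on bins can only lower the two norms.
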